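# Three Compatible Poisson Structures for Lax Differential-Difference Hierarchies on Extended Phase Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lax hierarchy of a monic shift operator, coupled with the evolutions of $N$ eigenfunctions and $N$ adjoint eigenfunctions, was shown by Hentosh to be Hamiltonian. We prove that it is tri-Hamiltonian, for every $N$ and every order of the operator. Hentosh's Poisson structure is the first of three compatible ones, all given explicitly. With respect to the same triple, $N$ commuting hierarchies of squared eigenfunction symmetries are tri-Hamiltonian, without normalization constraints. The triple restricts to the constrained hierarchies with finitely many fields.

## 1 Introduction

The description of Toda-type lattices as Hamiltonian systems on coadjoint orbits goes back to Adler [1], Kostant [8] and Symes [18]. It was carried over to infinite lattices through the algebra of shift operators [2, 9].

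Oevel and Ragnisco [14] and Li and Parmentier [10] showed that a suitable $R$-matrix on an associative algebra gives three compatible brackets: linear, quadratic and cubic. Tri-Hamiltonian formulations are known for the full Kostant–Toda lattice [4], for the two-dimensional Toda hierarchy [3], and for pseudodifference operators of tri-Adler type [5]. Compatible pairs have been constructed for lattice KP, modified Toda and various reductions; see [13] and the recent papers [16, 19]. These triples are defined on spaces of Lax operators, without eigenfunctions as additional fields.

When eigenfunctions and adjoint eigenfunctions are added to the phase space, less is known. For pseudodifferential operators, Oevel and Strampp [15] obtained a compatible pair. For shift operators, Hentosh [7] found one Poisson structure by means of a Bäcklund transformation. She also gave a Hamiltonian form of the squared eigenfunction symmetries on normalized subspaces. We know of no compatible triple on these extended phase spaces for general $N$, in either setting.

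We construct such a triple $\Theta_0,\Theta_1,\Theta_2$, in which $\Theta_0$ is the structure of [7]. It carries $N+1$ commuting Lenard chains
$$
V_{n,k}=\Theta_0\nabla\gamma_{n,k}=\Theta_1\nabla\gamma_{n-1,k}=\Theta_2\nabla\gamma_{n-2,k},\qquad n\ge2,\quad 0\le k\le N .
$$
The chain $k=0$ is the coupled hierarchy. The differences of consecutive chains are squared eigenfunction symmetries.

The main step is to regard the eigenfunctions as a chain of rank-one perturbations of the Lax operator. The group $SL_2$ acts on such chains by Möbius transformations, and the three structures span its adjoint representation. The Jacobi identity then has to be checked for only one of them. Several ingredients are borrowed. Shifts and inversion of the Lax operator are known to relate the three brackets on an algebra [3, 14]. We couple the members of the chain in the manner of mixed product Poisson structures [11], and the resulting formulas resemble Carlet's for pairs of operators [3]. The Sklyanin bracket and reduction by admissible subgroups are taken from [17].

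Section 2 introduces the phase space and the flows. Section 3 constructs the triple on a finite lattice. Section 4 reduces it to operators of fixed order, passes to the infinite lattice and proves the main result, Theorem 2. Section 5 treats the symmetries and the finite-field reductions.

## 2 The coupled Lax hierarchy and its extended phase space

Let $\mathcal E$ be the shift operator. We identify $A=\sum_j a_j\mathcal E^j$ with the matrix whose $(n,n+j)$ entry is $a_j(n)$. Its part of degree $j$ is denoted by $A_{[j]}$. The symbols $A_{>0}$, $A_{\le0}$, etc. have the usual meaning, and $A_+=A_{\ge0}$, $A_-=A_{<0}$.

Let $W$ and $\mathcal S$ be the Schwartz spaces of complex sequences on $\mathbb Z$ and of matrices on $\mathbb Z^2$. Eigenfunctions $f_i$ are written as columns, and adjoint eigenfunctions $g_i=f_i^*$ as rows. Thus $gf$ is a number, $fg$ is a matrix, and
$$
f\mathcal E(\mathcal E-1)^{-1}g=(fg)_{\le0},\qquad f(\mathcal E-1)^{-1}g=(fg)_- .
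$$

Fix $m,N\ge1$. The extended phase space is
$$
\mathcal M=\{(l,f_1,\dots,f_N,g_1,\dots,g_N):\ l\in\mathcal E^m+\mathcal S_{<m},\ f_i,g_i\in W\}.
$$
In [7], $l$ is a formal series in $\mathcal E^{-1}$ and $f_i,g_i\in L_2$. We require rapid decrease so that products such as $lf_i$ converge. The coupled hierarchy is
$$
\frac{dl}{dt_n}=[(l^n)_+,l],\qquad \frac{df_i}{dt_n}=(l^n)_+f_i,\qquad \frac{dg_i}{dt_n}=-g_i(l^n)_+ . \tag{1}
$$

A covector $a=(X,\xi_i,\eta_i)$ consists of $X\in\mathcal S$, rows $\xi_i\in W$ and columns $\eta_i\in W$. It pairs with a vector $v=(\dot l,\dot f_i,\dot g_i)$ by
$$
\langle a,v\rangle=\operatorname{Tr}X\dot l+\sum_i(\xi_i\dot f_i+\dot g_i\eta_i).
$$
As in [6], a Poisson structure is a skew-symmetric operator $\Theta$ from covectors to tangent vectors such that
$$
\langle a_1,\Theta'[\Theta a_2]\,a_3\rangle+\text{cyclic permutations}=0 \tag{2}
$$
for all constant covectors. Here $\Theta'[v]$ is the derivative along $v$. We write $V=\Theta\nabla\gamma$ if $\langle a,V\rangle=-d\gamma(\Theta a)$ for every covector $a$.

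With this sign convention, the structure of [7, Theorem 2] is
$$
\begin{gathered}
\dot l=[X_+,l]+[l,X]_{>0}-\sum_i(f_i\xi_i-\eta_ig_i)_{\le0},\\
\dot f_i=X_+f_i+\eta_i,\qquad \dot g_i=-g_iX_+-\xi_i .
\end{gathered}\tag{3}
$$

For $0\le k\le N$ and $n\ge0$ put
$$
l_k=l-\sum_{i\le k}f_ig_i,\qquad \gamma_{n,k}=\frac1{n+1}\operatorname{Tr}\,l_k^{\,n+1}.
$$
Define vector fields $V_{n,k}$ on $\mathcal M$ by
$$
\dot l=-[(l_k^n)_-,l],\qquad
(\dot f_i,\dot g_i)=\begin{cases}\big(-(l_k^n)_-f_i,\ g_i(l_k^n)_-\big),& i\le k,\\[2pt] \big((l_k^n)_+f_i,\ -g_i(l_k^n)_+\big),& i>k.\end{cases} \tag{4}
$$
The field $V_{n,0}$ is the flow (1). Along $V_{n,k}$ one has
$$
\dot l_j=-[(l_k^n)_-,l_j]\quad(j\le k),\qquad \dot l_j=[(l_k^n)_+,l_j]\quad(j\ge k). \tag{5}
$$

## 3 The compatible Poisson structures on the extended phase space of a finite lattice

In this section the lattice is an interval of $d$ sites, and $l$ is an arbitrary $d\times d$ matrix. The space of all $(l,f_i,g_i)$ is denoted by $\mathcal P$.

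For a polynomial $q(z)=q_0+q_1z+q_2z^2$ put
$$
Q_P(A)=q_0A+\tfrac{q_1}2(PA+AP)+q_2PAP,\qquad b(P)=\tfrac{q_1}2+q_2P .
$$
Expanding gives
$$
Q_P(A)+b(P)[P,A]=q(P)A,\qquad Q_P(A)-[P,A]\,b(P)=A\,q(P). \tag{6}
$$

### 3.1 One link

A *link* is a triple $(P,f,g)$ consisting of a matrix, a column and a row. Write $\tilde P=P-fg$, $b=b(P)$ and $\tilde b=b(\tilde P)$. Then
$$
Q_P(A)-Q_{\tilde P}(A)=bAfg+fgA\tilde b. \tag{7}
$$
Each matrix $A$ defines two vector fields on the space of links:
$$
E(A)=([A,P],\,Af,\,-gA),\qquad Z(A)=(Q_P(A),\,bAf,\,gA\tilde b).
$$
They move $\tilde P$ by $[A,\tilde P]$ and by $Q_{\tilde P}(A)$, respectively.

The *moments* $J,K$ of a covector $a=(X,\xi,\eta)$ are defined by $\langle a,E(A)\rangle=\operatorname{Tr}AJ$ and $\langle a,Z(A)\rangle=\operatorname{Tr}AK$. Explicitly,
$$
J=[P,X]+f\xi-\eta g,\qquad K=Q_P(X)+f\xi b+\tilde b\eta g .
$$
Finally, define the vector
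$$
Ta=(\alpha g-f\beta,\ \alpha-wf,\ wg-\beta), \tag{8}
$$
where
$$
\alpha=q(P)\eta-(g\eta)bf,\qquad \beta=\xi q(P)-(g\eta)gb,\qquad w=\xi bf-q_2(g\eta)(gf).
$$

**Lemma 1.** *(i) The vector $Ta$ does not move $\tilde P$, and it moves $P$ by $-[K,P]-Q_P(J)$.*

*(ii) Let $a=(Y,-gY,-Yf)$, the differential of $\operatorname{Tr}Y\tilde P$. Then $J=[\tilde P,Y]$, $K=Q_{\tilde P}(Y)$ and $Ta=-E(K)-Z(J)$.*

*Proof.* (i) The first claim is immediate from (8). In $[K,P]+Q_P(J)$ the terms with $X$ cancel. Write $\tilde b\eta g=b\eta g-q_2(g\eta)fg$, and apply (6) with $A=f\xi$ and $A=\eta g$. This gives
$$
[K,P]+Q_P(J)=f\xi q(P)-q(P)\eta g+(g\eta)[b,fg]=f\beta-\alpha g .
$$

(ii) The moments follow from the action of $E$ and $Z$ on $\tilde P$. By (7) with $A=1$,
$$
\alpha=-\big(q(\tilde P)+fg\tilde b\big)Yf,\qquad \beta=-gY\big(q(\tilde P)+\tilde bfg\big),\qquad w=-gY\tilde bf .
$$
Hence $\alpha-wf=-q(\tilde P)Yf-q_2fgJf$ and $wg-\beta=gYq(\tilde P)$. By (6) for $\tilde P$, these equal $-(K+bJ)f$ and $g(K-J\tilde b)$. The $P$-component is given by (i). ∎

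### 3.2 The chain of links

A point of $\mathcal P$ gives $N$ links $(P_j,f_j,g_j)=(l_{j-1},f_j,g_j)$. This identifies $\mathcal P$ with the submanifold $P_{j+1}=\tilde P_j$, $1\le j<N$, of the product of $N$ spaces of links.

Let $(a_1,\dots,a_N)$ be a covector on the product, with moments $J_j,K_j$. Put $J=\sum_jJ_j$, $K=\sum_jK_j$ and
$$
A_j=K_+-\sum_{i>j}K_i,\qquad B_j=J_{>0}-\sum_{i>j}J_i,\qquad 0\le j\le N .
$$
To this covector we assign the vector whose component on the $j$th link is
$$
E(A_j)+Z(B_j)+Ta_j . \tag{9}
$$

By Lemma 1(i), this vector moves $\tilde P_j$ by $[A_j,\tilde P_j]+Q_{\tilde P_j}(B_j)$ and $P_j$ by $[A_{j-1},P_j]+Q_{P_j}(B_{j-1})$. It is therefore tangent to $\mathcal P$. In particular,
$$
\dot l=-[K_-,l]-Q_l(J_{\le0}),\qquad \dot l_N=[K_+,l_N]+Q_{l_N}(J_{>0}). \tag{10}
$$

The covectors annihilating the tangent space of $\mathcal P$ are spanned by those with
$$
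a_j=(Y,-g_jY,-Yf_j),\qquad a_{j+1}=(-Y,0,0),
$$
and all other components zero. For such a covector $A_j=K_j$ and $B_j=J_j$, the other $A_i,B_i$ vanish, and $Ta_{j+1}=0$. By Lemma 1(ii) the vector (9) is zero.

Thus (9) defines an operator $\Pi_q$ from covectors to vectors on $\mathcal P$. It is polynomial in the point and linear in $q$. To evaluate it on $a=(X,\xi_i,\eta_i)$, one may take $a_1=(X,\xi_1,\eta_1)$ and $a_j=(0,\xi_j,\eta_j)$ for $j>1$.

For $q=1$ this gives $K=X$, $A_j=X_+$ for $j\ge1$, and $b=w=0$, $\alpha=\eta$, $\beta=\xi$ on each link. So $\Pi_1$ is the operator (3).

### 3.3 The Möbius action

Let $s=(s_{ij})\in SL_2(\mathbb C)$ act birationally on links by
$$
P\mapsto(s_{11}P+s_{12})(s_{21}P+s_{22})^{-1},\quad f\mapsto(s_{21}P+s_{22})^{-1}f,\quad g\mapsto g(s_{21}\tilde P+s_{22})^{-1}. \tag{11}
$$
Then $\tilde P$ undergoes the same Möbius transformation as $P$, so $s$ acts on $\mathcal P$. Define $s\cdot q$ by
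$$
\sigma_{s\cdot q}=s\sigma_qs^{-1},\qquad \sigma_q=\begin{pmatrix}q_1/2&q_0\\-q_2&-q_1/2\end{pmatrix}.
$$

**Lemma 2.** *The map $s$ takes $\Pi_q$ to $\Pi_{s\cdot q}$.*

*Proof.* It suffices to show that, on one link, $s$ preserves $E(A)$ and takes $Z(A)$ and $T$ to the corresponding objects for $s\cdot q$. Indeed, the moments, and hence $A_j$ and $B_j$, are then unchanged.

Consider matrices $\hat L=\begin{pmatrix}P&f\\g&h\end{pmatrix}$ of size $d+1$, with $h\neq0$, and the map $\phi(\hat L)=(P,f,g/h)$. Put $e=\operatorname{diag}(1_d,0)$ and $p=1-e$, and place $d\times d$ matrices in the upper left corner.

The group $GL_{2d+2}$ acts on $\hat L$ by block linear fractional transformations. Its infinitesimal generators are
$$
v(\mathsf x)=(1,\ -\hat L)\,\mathsf x\binom{\hat L}{1}.
$$
A group element $\mathsf s$ takes $v(\mathsf x)$ to $v(\mathsf s\mathsf x\mathsf s^{-1})$. Its differential has the form $\delta\hat L\mapsto u_1\delta\hat L\,u_2$, so covectors transform by $\hat X\mapsto u_2^{-1}\hat Xu_1^{-1}$. Consequently $\mathsf s$ takes the operator $\hat X\mapsto v(\mathsf x)\hat Xv(\mathsf y)$ to the same operator with $\mathsf x,\mathsf y$ conjugated by $\mathsf s$.

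Now consider
$$
\hat E(A)=v(1_2\otimes A),\qquad \hat Z(A)=v(\sigma_q\otimes A),\qquad \hat T\hat X=\hat Z(e)\hat X\,p\hat L-\hat Lp\,\hat X\hat Z(e),
$$
and note that $p\hat L=v(\operatorname{diag}(p,0))$ and $\hat Lp=-v(\operatorname{diag}(0,p))$. The element $\mathsf s=s\otimes e+1_2\otimes p$ commutes with $1_2\otimes A$, $\operatorname{diag}(p,0)$ and $\operatorname{diag}(0,p)$. It conjugates $\sigma_q\otimes A$ to $\sigma_{s\cdot q}\otimes A$. So the three objects transform as required.

With $S=s_{21}P+s_{22}$, the element $\mathsf s$ acts on $P$ as in (11), and sends $(f,g,h)$ to $(S^{-1}f,\ gS^{-1},\ h-s_{21}gS^{-1}f)$. Under $\phi$ this induces (11).

It remains to check that $\phi$ takes $\hat E,\hat Z,\hat T$ to $E,Z,T$. All three are invariant under rescaling the last row, so we may put $h=1$. There
$$
\hat X=\begin{pmatrix}X&\eta\\ \xi&-g\eta\end{pmatrix},\qquad d\phi(\dot{\hat L})=(\dot P,\dot f,\dot g-\dot hg),\qquad \hat Z(A)=\begin{pmatrix}Q_P(A)&bAf\\gAb&q_2gAf\end{pmatrix}.
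$$
The claims for $E$ and $Z$ follow at once. Also,
$$
\hat T\hat X=\binom{\alpha}{*}(g,\ 1)-\binom f1(\beta,\ w),
$$
which projects to (8) whatever the entry $*$ is. ∎

### 3.4 The Jacobi identity

Put $R(A)=\frac12(A_{>0}-A_{<0})$. We use the standard fact [17] that the Sklyanin operator
$$
\hat X\mapsto R(\hat L\hat X)\hat L-\hat LR(\hat X\hat L)
$$
is a Poisson structure on square matrices. It is invariant under rescaling rows and columns. By permuting rows and columns, one may use different orderings of the indices in its two terms.

**Lemma 3.** *For $q(z)=z$ the operator $\Pi_q$ is Poisson.*

*Proof.* Collect $f_i,\eta_i$ into $d\times N$ matrices $F,\eta$, and $g_i,\xi_i$ into $N\times d$ matrices $G,\xi$. Put
$$
U=lX+F\xi,\qquad U'=Xl+\eta G,\qquad D=\tfrac12(U+U')_{[0]},
$$
$$
\mu=\xi F-G\eta,\qquad \Omega=\tfrac12(\xi F+G\eta)-R(\mu).
$$
Thus $\Omega$ agrees with $G\eta$ above the diagonal and with $\xi F$ below it.

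For $q=z$ we have $K=\frac12(U+U')$ and $J=U-U'$. For $i>1$ we have $K_i+\frac12J_i=f_i\xi_i$ and $K_i-\frac12J_i=\eta_ig_i$. Hence (9) and (10) become
$$
\begin{aligned}
\dot l&=(U_{>0}+D)\,l-l\,(U'_{>0}+D)+l\eta G-F\xi l,\\
\dot F&=(U_{>0}+D)F+l\eta-F\Omega,\\
\dot G&=-G(U'_{>0}+D)-\xi l+\Omega G .
\end{aligned}\tag{12}
$$

We obtain (12) as a quotient of a Poisson structure on matrices $\hat L=\begin{pmatrix}l&F\\G&h\end{pmatrix}$ of size $d+N$, with $h$ invertible. Define
$$
R_\pm\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}=\begin{pmatrix}R(A_{11})&\pm A_{12}/2\\ \mp A_{21}/2&-R(A_{22})\end{pmatrix}.
$$
This is $R$ for the ordering in which the $N$ extra indices are reversed and placed after ($+$) or before ($-$) the lattice sites. Consider
$$
\dot{\hat L}=R_+(\hat L\hat X)\hat L-\hat LR_-(\hat X\hat L)+\tfrac12\big(U'_{[0]}\hat L-\hat LU_{[0]}\big), \tag{13}
$$
where $U,U'$ are the upper left blocks of $\hat L\hat X$ and $\hat X\hat L$.

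The first two terms form a Sklyanin structure. The last term is, up to sign, the bivector $\frac12\sum_n(e_{nn}\hat L)\wedge(\hat Le_{nn})$, summed over the lattice sites. It is built from commuting vector fields that preserve the Sklyanin structure. So (13) is Poisson.

The functions of $(l,F,h^{-1}G)$ are the invariants of $GL_N$ acting on the last $N$ rows. The only part of (13) that is not invariant under this action involves the lower right block of $\hat L\hat X$. That block vanishes for differentials of invariants. Hence the invariants are closed under the bracket, and the quotient structure can be computed at $h=1$. There
$$
\hat X=\begin{pmatrix}X&\eta\\ \xi&-G\eta\end{pmatrix},\quad
\hat L\hat X=\begin{pmatrix}U&(l-FG)\eta\\GX+\xi&0\end{pmatrix},\quad
\hat X\hat L=\begin{pmatrix}U'&XF+\eta\\ \xi l-G\eta G&\mu\end{pmatrix}.
$$
Substitute these into (13), using $R(U)+\frac12U'_{[0]}=U_{>0}+D-\frac12U$ and the same identity with $U,U'$ exchanged. One obtains the first two lines of (12), together with
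$$
\dot G=-G(U'_{>0}+D)-\xi l+G\eta G,\qquad \dot h=G\eta-\Omega .
$$
The derivative $\dot G-\dot hG$ of $h^{-1}G$ is the third line of (12). ∎

**Theorem 1.** *For every polynomial $q$ of degree at most two, $\Pi_q$ is a Poisson structure on $\mathcal P$, and*
$$
\Pi_q\nabla\gamma_{n,k}=q_0V_{n,k}+q_1V_{n+1,k}+q_2V_{n+2,k}. \tag{14}
$$

*Proof.* If the discriminant of $q$ is nonzero, then $\sigma_q$ is conjugate to a multiple of $\sigma_z$. So $\Pi_q$ is Poisson by Lemmas 2 and 3. Skew-symmetry and (2) are polynomial identities in the point and in $q$, so they hold for all $q$.

For $k\ge1$, represent $\nabla\gamma_{n,k}$ by $a_k=(Y,-g_kY,-Yf_k)$ with $Y=l_k^n$, the other $a_j$ being zero. By Lemma 1(ii),
$$
J=J_k=0,\qquad K=K_k=q(l_k)l_k^n,\qquad Ta_k=-E(K).
$$
So (9) equals $E(K_+)$ for $j>k$ and $-E(K_-)$ for $j\le k$. For $k=0$ take $a_1=(l^n,0,0)$; then (9) equals $E(K_+)$ for all $j$. Comparison with (4) gives (14). ∎

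## 4 The tri-Hamiltonian representation for Lax operators of a fixed order

For $q\neq\text{const}$, the operator $\Pi_q$ is not tangent to the set of monic operators of order $m$. We correct it by a quotient construction that is the same for all $q$, and so preserves compatibility. From now on, $E(A)$ and $Z(A)$ act on all links simultaneously.

### 4.1 The finite lattice

Let $I=\{n_0,\dots,n_1\}$ have more than $2m$ sites. Let $\mathcal M^I\subset\mathcal P$ be given by $l_{\ge m}=\mathcal E^m$, where $\mathcal E$ is the truncated shift. Let $H$ be the group of matrices $\operatorname{diag}(1_m,u)$ with $u$ invertible and upper triangular, and let $\mathfrak h$ be its Lie algebra. It acts on $\mathcal P$ with generators $E(A)$, $A\in\mathfrak h$.

We have
$$
[A,\mathcal E^m]_{i,j+m}=A_{ij}-A_{i+m,j+m}. \tag{15}
$$
Solving from the highest degree downwards shows that, at each point of $\mathcal M^I$, the map $A\mapsto[A,l]_{\ge m}$ is a bijection from $\mathfrak h$ onto the matrices of degree at least $m$. Hence every function on $\mathcal M^I$ has, locally, a unique $H$-invariant extension.

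**Lemma 4.** *The $\Pi_q$-bracket of two $H$-invariant functions is $H$-invariant.*

*Proof.* By (9), $\Pi_qa$ is the sum of $E(K_+)+Z(J_{>0})$ and terms without triangular projections. Therefore
$$
\langle a',\Pi_qa\rangle=\operatorname{Tr}\big(J'_{\le0}K+K'J_{>0}\big)+\text{a }GL_d\text{-invariant expression},
$$
where $J',K'$ are the total moments of $a'$.

For the differential of an invariant function, $J$ and $K$ transform under $H$ by conjugation, and $J\in\mathfrak h^\perp$. The last condition means that the lower right block of $J$, of size $d-m$, is strictly upper triangular. On such matrices the projections $J\mapsto J_{\le0}$ and $J\mapsto J_{>0}$ commute with conjugation by $\operatorname{diag}(1_m,u)$. So the bracket is invariant. ∎

Extending functions, taking their bracket and restricting now gives Poisson structures $\Theta^I_q$ on $\mathcal M^I$, linear in $q$. We compute them.

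The invariant extension replaces a covector $a$ by $a+(Y,0,0)$. Here $Y$ is the unique matrix of degree at most $-m$ such that
$$
(J+[l,Y])_{ij}=0\qquad\text{for } i\ge j\ge n_0+m. \tag{16}
$$
Since $[l,Y]_{>0}=0$, formula (9) gives $\Pi_q(Y,0,0)=E(Q_l(Y)_+)$. The resulting vector is then projected to $\mathcal M^I$ along $E(\mathfrak h)$. Hence
$$
\Theta^I_qa=\Pi_qa+E(C), \tag{17}
$$
where $C$ is the unique upper triangular matrix with two properties. Its first $m$ rows are those of $Q_l(Y)_+$, and
$$
(\dot l+[C,l])_{\ge m}=0, \tag{18}
$$
with $\dot l$ given by (10).

If $q=1$, then $Q_l(Y)_+=0$ and $\dot l$ has degree less than $m$, so $C=0$. If $a=\nabla\gamma_{n,k}$, then $J=0$, so $Y=0$ and again $C=0$. Thus $\Theta_1^I$ (that is, $q=1$) is given by (3), and (14) holds for $\Theta_q^I$.

### 4.2 The infinite lattice

On $\mathcal M$, formula (9) still defines $\Pi_qa\in\mathcal S\times W^{2N}$. It remains to define $C$.

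Let $\mathcal B$ be the space of sequences $y$ with $y(n+m)-y(n)\in W$. Such a sequence has $m$-periodic limits at $\pm\infty$. It is determined continuously by this difference and one of the two limits. We proceed in three steps.

1. Let $Y$ have degrees $-m,\dots,-2m+1$, with coefficients in $\mathcal B$ vanishing at $+\infty$, and satisfy $(J+[l,Y])_{[r]}=0$ for $-m<r\le0$.

2. Divide $\mathbb Z$ into blocks $\{km,\dots,km+m-1\}$. Let $\Lambda$ be the periodic block-diagonal matrix whose block is the limit, as $k\to-\infty$, of the $k$th diagonal block of $\mathcal E^mY$. It is lower triangular.

3. Let $C$ have degrees $0,\dots,m$, with coefficients in $\mathcal B$, satisfy (18), and have the limit $\frac{q_1}2\Lambda_{[0]}+q_2\Lambda\mathcal E^m$ at $-\infty$.

Steps 1 and 3 have unique solutions. By (15), each diagonal, taken from the highest degree downwards, is found from an equation $y(n+m)-y(n)=\rho(n)$ with a known $\rho\in W$. In step 3 we also use that $\dot l$ has degree at most $2m$.

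Since $[C,l]\in\mathcal S$, the formula
$$
\Theta^{(q)}a=\Pi_qa+E(C) \tag{19}
$$
defines a tangent vector to $\mathcal M$. It is linear in $q$ and in $a$, polynomial in the point, and continuous in the Schwartz topology. Write
$$
\Theta^{(q)}=q_0\Theta_0+q_1\Theta_1+q_2\Theta_2 .
$$

**Theorem 2.** *For all $m,N\ge1$ the following hold on $\mathcal M$.*

*(a) Every linear combination of $\Theta_0,\Theta_1,\Theta_2$ is a Poisson structure. The three operators are linearly independent, and $\Theta_0$ is the structure (3).*

*(b) For $s=0,1,2$, $n\ge0$ and $0\le k\le N$,*
$$
\Theta_s\nabla\gamma_{n,k}=V_{n+s,k}.
$$
*In particular, the coupled hierarchy (1) is tri-Hamiltonian.*

*(c) All $\gamma_{n,k}$ are in involution with respect to the three structures, and all $V_{n,k}$ commute.*

*Proof.* First suppose that $l-\mathcal E^m$, the $f_i,g_i$ and the covector have finite support. Choose an interval $I$ that contains these supports with a large margin and has $n_0\in m\mathbb Z$. We claim that (19) and (17) agree.

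The vectors $\Pi_qa$ clearly agree. Outside a bounded neighbourhood of the supports, which does not depend on $I$, the matrices $Y$ and $C$ of steps 1 and 3 are exactly periodic, and $Y$ vanishes on the right. So the restriction of $Y$ to $I$ solves (16) in degrees $0,\dots,-m+1$. It therefore gives the top $m$ diagonals of the finite-lattice matrix $Y$.

On $I$, the first $m$ rows of $Y$ vanish, and the first $m$ rows of $l$ are those of $\mathcal E^m$. Hence the first $m$ rows of $lY$ are those of $\Lambda$, and the first $m$ rows of $lYl$ are those of $\Lambda\mathcal E^m$. Thus $Q_l(Y)_+$ has the same first $m$ rows as $\frac{q_1}2\Lambda_{[0]}+q_2\Lambda\mathcal E^m$.

By (15), the restriction of $C$ to $I$ also satisfies (18). By uniqueness it is the matrix $C$ of (17). Finally, $[C,l]$ vanishes wherever $C$ is periodic and $l=\mathcal E^m$. This proves the claim. It also shows that $\Theta^{(q)}a$ has finite support, independent of $I$.

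Consequently, for finitely supported data, skew-symmetry, (2) and (b) are identities on a single sufficiently large interval. They were proved in Section 4.1, as was the formula for $\Theta_0$.

On a finite interval, (5) shows that every $V_{n,k}$ preserves every $\gamma_{n',j}$. By (b) the Hamiltonians are in involution, and so their flows commute. At finitely supported points these identities also agree with those on $\mathbb Z$.

Finitely supported data are dense and all the expressions involved are continuous. Hence all these identities hold on $\mathcal M$.

For independence, take $l=\mathcal E^m$ and a nonzero finitely supported $f_1$. The $f_1$-component of $\Theta^{(q)}\nabla\gamma_{0,0}$ is $q(\mathcal E^m)f_1$, which is nonzero for $q\ne0$. ∎

## 5 The squared eigenfunction symmetries and the finite-field reductions

For $1\le k\le N$ put
$$
S_{n,k}=V_{n,k-1}-V_{n,k},\qquad h_{n,k}=\gamma_{n,k-1}-\gamma_{n,k}=\frac1{n+1}\sum_{p=0}^ng_k\,l_k^{\,n-p}\,l_{k-1}^{\,p}f_k .
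$$
By (4), the field $S_{n,k}$ acts on the Lax operator by
$$
\dot l=-[M_{n,k},l],\qquad M_{n,k}=(l_{k-1}^n-l_k^n)_-=\sum_{p=0}^{n-1}(l_{k-1}^{\,p}f_k)(\mathcal E-1)^{-1}(g_kl_k^{\,n-1-p}).
$$
By (5), under the flows (1) the columns $l_{k-1}^pf_k$ evolve as eigenfunctions and the rows $g_kl_k^p$ as adjoint eigenfunctions. So $S_{n,k}$ is a squared eigenfunction symmetry.

The operator $M_{n,k}$ is the operator $M_k^n$ of [7], with $l$ replaced by $l_{k-1}$ on the left and by $l_k$ on the right. The field $S_{1,k}$ equals the flow $d/d\tau_{1,k}$ of [7] at points where $g_if_j=0$ for $i\ne j$. This holds, in particular, for true eigenfunctions with distinct eigenvalues. Theorem 2 gives the following statement, with no condition such as $g_kf_k=1$.

**Theorem 3.** *On all of $\mathcal M$, the symmetries $S_{n,k}$ commute with one another and with the hierarchy (1). Moreover, $\Theta_s\nabla h_{n,k}=S_{n+s,k}$ for $s=0,1,2$.*

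For an integer $r\le1$, let $\mathcal M_r\subset\mathcal M$ be defined by $(l_N)_{<r}=0$, that is,
$$
l=\mathcal E^m+\sum_{r\le j<m}u_j\mathcal E^j+\sum_{i=1}^N(f_ig_i)_{<r}.
$$
It is parametrized by the finitely many fields $u_j,f_i,g_i$. The case $r=1$ is the class of constrained operators used in [7, Section 4].

**Theorem 4.** *For every $r\le1$, the structures $\Theta_0,\Theta_1$ and all flows $V_{n,k}$ restrict to $\mathcal M_r$. For $r=-1,0,1$, so does $\Theta_2$, and the constrained hierarchies are tri-Hamiltonian.*

*Proof.* By (10) and (19), along $\Theta^{(q)}a$ we have
$$
\dot l_N=[K_++C,\,l_N]+Q_{l_N}(J_{>0}).
$$
On $\mathcal M_r$ the commutator has degree at least $r$. The terms with $q_0$, $q_1$, $q_2$ in the last summand have degrees at least $1$, $r+1$, $2r+1$, respectively. The first two bounds are at least $r$ for every $r\le1$, and the third is at least $r$ when $r\ge-1$. Tangency of $V_{n,k}$ follows from (5). ∎

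For example, take $m=r=1$. The first flow (1) is then the $N$-component Merola–Ragnisco–Tu lattice
$$
\dot f_i(n)=f_i(n+1)+u(n)f_i(n),\qquad \dot g_i(n)=-g_i(n-1)-u(n)g_i(n),
$$
where $u(n)=\sum_jf_j(n)g_j(n)$. For $N=2$ its Lax operator is the one in the example of [7].

For $q=z$ the construction gives $C=\frac12\operatorname{diag}(\kappa)$, where $\kappa(n)=\sum_k\operatorname{sgn}(k-n)J_{kk}$. When $N=1$ and $X=0$, formulas (12) and (19) reduce to
$$
\begin{aligned}
\dot f(n)&=\eta(n+1)+f(n)g(n)\eta(n)+f(n)\kappa(n),\\
\dot g(n)&=-\xi(n-1)-f(n)g(n)\xi(n)-g(n)\kappa(n).
\end{aligned}
$$
Up to sign conventions, this is the known second structure of the scalar lattice [12].

## 6 Conclusion

The Hamiltonian representation of the coupled $(1+1)$-dimensional hierarchy in [7] has been extended to a tri-Hamiltonian one, for all $m$ and $N$. The same triple serves $N$ hierarchies of squared eigenfunction symmetries and the finite-field reductions with $r=-1,0,1$.

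The two new structures are nonlocal, as the example shows for $\Theta_1$. For $m>1$ the definition of $\Theta_2$ uses a division of the lattice into blocks, so we claim its invariance only under $\mathcal E^m$.

The centrally extended $(2+1)$-dimensional hierarchy of [7] is not covered. Möbius transformations do not preserve the form $l-c\,\partial/\partial y$, and a second structure in that case would need a different argument.
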